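# The cohomology of $\mathcal M_{g,n}$ in its virtual cohomological dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $g\ge2$ and $n\ge1$, the rational cohomology of $\mathcal M_{g,n}$ vanishes above degree $4g-4+n$. We prove that in this degree it is nonzero whenever $n\ge \frac32g+6$, and zero whenever $n\ge3$ and $g\ge\binom n2$. We deduce that the higher Enomoto–Satoh traces are nonzero in every loop order.

## 1. Introduction

Coefficients are rational unless stated otherwise. For $g\ge2$ and $n\ge1$, Harer [H] proved that the pure mapping class group $\mathrm{PMod}_{g,n}$ has virtual cohomological dimension $4g-4+n$. We ask when this bound is attained rationally, that is, when
$$\mathcal T_{g,n}:=H^{4g-4+n}(\mathcal M_{g,n})$$
is nonzero. Write $\mathcal T^{\rm top}_{g,n}$ for its graded piece of top weight $6g-6+2n$.

**Previous results.**

- $\mathcal T_{g,1}=0$, by Church–Farb–Putman [CFP] and Morita–Sakasai–Suzuki [MSS]. Wong [W] proved $\mathcal T_{g,2}=0$.
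- In genus two, Gadish–Hainaut [GH] found large families of top-weight classes.
- In genus three, Bibby–Chan–Gadish–Yun [BCGY] showed by computer that $\mathcal T^{\rm top}_{3,n}$ vanishes for $n\le7$ and is the trivial $S_8$-representation for $n=8$.

I know of no earlier result giving non-vanishing in every genus, or vanishing for a fixed $n\ge3$ and all large $g$. We prove both. Let $\ell(i,j)$ be the number of Lyndon words with $i$ copies of one letter and $j$ of another. It is positive when $i,j\ge1$.

**Theorem A.** If $i,j\ge0$, $g=i+2j\ge2$ and $n=4i+3j+1$, then
$$\dim(\mathcal T^{\rm top}_{g,n})^{S_n}\ge\ell(i,j).$$
Moreover, $\mathcal T^{\rm top}_{g,n}\ne0$ in each of these cases:

- $g\ge3$ is odd and $n\ge(3g+7)/2$;
- $g\ge2$ is even and $n\ge\frac32g+6$;
- $g=4$ and $n\ge7$.

In these ranges the highest nonzero cohomology of $\mathcal M_{g,n}$ is therefore in degree exactly $4g-4+n$. The first nonzero reduced homology of the tropical moduli space $\Delta_{g,n}$ is in degree exactly $2g-3+n$. For $g=3$ the range is optimal in top weight, by [BCGY].

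**Theorem B.** Let $g\ge3$ and $H=H_1(\Sigma_g)$.

1. If $g\ge\binom{r+1}2$, then $H^{4g-5}(\mathrm{Mod}_g;H^{\otimes r})=0$.
2. If $g\ge\binom n2$, then $\mathcal T_{g,n}=0$.

With Lemma 1 and the known cases $n\le2$, these give a threshold.

**Corollary C.** For each $g\ge2$ there is an integer $n_0(g)$ such that $\mathcal T_{g,n}\neq0$ if and only if $n\ge n_0(g)$. It satisfies
$$\sqrt{2g}<n_0(g)\le\tfrac32g+6 .$$

We do not determine the exact value of $n_0(g)$. Section 5 gives the application to the Johnson homomorphism.

**Method and credit.** A related result is Powell's computation [P] of $H_1(L;L^{\otimes r})$ in relative degree two, for $L$ a free Lie algebra. He observes that a kernel element is determined by a single component. Transporting that component around a loop imposes a constraint, and the non-commuting transports leave very few solutions.

Section 4 gives an argument similar in spirit for the Steinberg module of the mapping class group. The single component is Broaddus's generator, and the loops are cyclic chord diagrams. Section 3 propagates to all genera the genus-two class that corresponds, under the formula in [BCGY], to Powell's summand $\Lambda^4\boxtimes\mathrm{sgn}_2$. Our product of cocycles is a variant of the usual bracket of hairy graphs. Testing on trees is modelled on Ševera–Willwacher [SW]. No result of [P] or [SW] is needed in the proofs.

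## 2. Forgetting a point

**Lemma 1.** For $g\ge2$ and $n\ge1$, we have $\dim\mathcal T_{g,n+1}\ge(n-1)\dim\mathcal T_{g,n}$. The same holds for $\mathcal T^{\rm top}$.

*Proof.* Put $\nu=4g-4+n$. The space $\mathcal M_{g,n+1}$ is the complement of $n$ disjoint sections in the universal curve $\mathcal C\to\mathcal M_{g,n}$. This gives an exact sequence of mixed Hodge structures
$$\mathcal T_{g,n+1}\to\mathcal T_{g,n}(-1)^{\oplus n}\to H^{\nu+2}(\mathcal C).$$
By Harer's bound and the Leray spectral sequence, fibre integration identifies the last term with $\mathcal T_{g,n}(-1)$. Take dimensions, weight by weight. ∎

Let $\mathrm{St}_g$ be the reduced homology of the curve complex. Harer's duality theorem (see [CFP, §2]) gives
$$H^{4g-5}(\mathrm{Mod}_g;H^{\otimes r})\cong(\mathrm{St}_g\otimes H^{\otimes r})_{\mathrm{Mod}_g}\cong H^{4g-3}(\mathrm{PMod}_{g,1};H^{\otimes r}).\tag{1}$$

**Lemma 2.** Part 1 of Theorem B implies part 2.

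*Proof.* Put $V(n,r)=H^{4g-4+n}(\mathrm{PMod}_{g,n};H^{\otimes r})$. Let $U$ be the first cohomology of $\Sigma_g$ minus $n$ points. The Birman sequence gives
$$V(n+1,r)=H^{4g-4+n}(\mathrm{PMod}_{g,n};U\otimes H^{\otimes r}).$$
From $0\to H\to U\to\mathbb Q^{n-1}\to0$ we obtain an exact sequence
$$V(n,r+1)\to V(n+1,r)\to V(n,r)^{\oplus(n-1)}.$$
By (1) and induction on $n$, $V(n,r)=0$ whenever $g\ge\binom{n+r}2$. ∎

## 3. Non-vanishing

### 3.1. The graph complex

Graphs are finite, connected and bridgeless, with at least one edge. Loops, multiple edges and bivalent vertices are allowed. Vertices carry labels in $\mathbb Q[\mathsf m]/(\mathsf m^2)$, multilinearly. A vertex labelled $\mathsf m$ is *marked*, and one labelled $1$ is *unmarked*. Edges are ordered, and reordering them multiplies the graph by the sign of the permutation.

The differential is $\partial\Gamma=\sum(-1)^{i-1}\Gamma/e_i$, summed over non-loop edges. Labels multiply when vertices merge.

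Count each loop as a block. Contracting a non-loop edge replaces its block by one or more blocks and leaves the others intact. So $\partial=\partial_0+\partial_1+\cdots$, where $\partial_k$ raises the number of blocks by $k$, and
$$\partial_0^2=0,\qquad\partial_0\partial_1+\partial_1\partial_0=0.\tag{2}$$

Let $C$ be the span of one-block graphs, with differential $\partial_0$, graded by the number of edges. Let $K_{g,n}\subset C$ be the subcomplex of graphs of genus $g$ with $n$ marked vertices and no unmarked bivalent vertex.

Chan–Galatius–Payne [CGP] identify the top-weight piece of $H^{6g-6+2n-k}(\mathcal M_{g,n})$ equivariantly with $\widetilde H_{k-1}(\Delta_{g,n})$. They also prove that the closure of the locus of graphs with bridges is contractible [CGP, Theorem 1.1(4)]. For $g\ge2$ its complement consists of the weightless one-block graphs with distinct markings (see also [BCGY, §1.2]). Taking $S_n$-coinvariants of relative cellular chains gives
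$$(\mathcal T^{\rm top}_{g,n})^{S_n}\cong H_{2g-2+n}(K_{g,n}).\tag{3}$$

A *cocycle of type $(g,n)$* will mean a linear form $f$ on $C$ such that:

- $f\partial_0=0$;
- $f$ is integer-valued on graphs with labels $1$ and $\mathsf m$;
- $f$ is supported on graphs of genus $g$ with $n$ marks and $2g-2+n$ edges.

### 3.2. A product of cocycles

Define $\nabla(1)=1\otimes\mathsf m+\mathsf m\otimes1$ and $\nabla(\mathsf m)=\mathsf m\otimes\mathsf m$. Then
$$\nabla(xy)=(x\otimes1)\nabla(y)=(1\otimes x)\nabla(y).\tag{4}$$
Suppose $\Gamma$ has two blocks $\Gamma_1,\Gamma_2$, with $k_1,k_2$ edges, and that the edges of $\Gamma_1$ come first. Put
$$s(\Gamma)=\Gamma_1\otimes\Gamma_2+(-1)^{k_1k_2}\Gamma_2\otimes\Gamma_1,$$
distributing the label of the common vertex by $\nabla$. By (4), $s$ is a chain map from two-block graphs, with differential $\partial_0$, to $C\otimes C$.

If $f,h$ are cocycles of types $(g_1,n_1)$ and $(g_2,n_2)$, it follows from (2) that
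$$f\star h:=(f\otimes h)\circ s\circ\partial_1$$
is a cocycle of type $(g_1+g_2,\ n_1+n_2-1)$.

### 3.3. Test cycles

Let $w$ be a cyclic word with $n-1$ letters $a$ and $g+1\ge2$ letters $b$. Regard its positions as distinguishable. Consider the planar trivalent trees $T$ whose leaves are these positions in their cyclic order. For $w=bb$, the tree is a single edge.

Form a graph $\overline T$ in two steps:

1. Delete each $a$-leaf and its edge, multiplying the label of the adjacent vertex by $\mathsf m$.
2. Identify all $b$-leaves to one marked vertex, the *hub*.

If two $a$-leaves share a vertex, then $\overline T=0$. Otherwise $\overline T$ is a one-block graph in $K_{g,n}$ with $2g-2+n$ edges.

**Lemma 3.** The graphs $\overline T$ can be oriented so that $z_w=\sum_T\overline T$ is a cycle. Writing $\hat f(w)=f(z_w)\bmod2$, we have
$$\widehat{f\star h}(w)=\sum_{w=bw_1w_2}\Big(\hat f(bw_1)\hat h(bw_2)+\hat h(bw_1)\hat f(bw_2)\Big).\tag{5}$$
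The sum is over an occurrence of $b$ in $w$ and a cut of the remaining linear word into two words that each contain $b$.

*Proof.* The trees $T$ are dual to the triangulations of a polygon. These are the facets of a simplicial sphere, whose vertices correspond to internal edges. Orient $\overline T$ using the fundamental cycle of this sphere, followed by the $b$-edges in a fixed order. Contractions of internal edges give one-block graphs, and they cancel in pairs.

Now contract a $b$-edge of a nonzero $\overline T$, and let $v$ be its inner vertex. If $v$ is marked, the result is zero. Otherwise each of the two other branches at $v$ contains a $b$-leaf: a branch with only $a$-leaves would either mark $v$ or contain two $a$-leaves sharing a vertex. The contraction is then $\overline T_1\vee\overline T_2$, joined at the hubs, where $T_i$ is a tree on $bw_i$.

Such terms contribute to $\partial_1$ only, so $\partial_0z_w=0$. Each decomposition $w=bw_1w_2$ with each pair $(T_1,T_2)$ arises exactly once. Since $\nabla(\mathsf m)=\mathsf m\otimes\mathsf m$, formula (5) follows. ∎

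### 3.4. Symbols

A *run* of $w$ is the string of $a$'s, possibly empty, between two consecutive $b$'s. For $k\ge1$, say that $f$ has *height at most $k$* if $\hat f(w)=0$ whenever $w$ has a run longer than $k$. For such an $f$ of genus $g$, define its symbol
$$\Lambda_k(f)=\sum_{r_1,\dots,r_g}\hat f(a^kb\,a^{r_1}b\cdots a^{r_g}b)\,x_{r_1}\cdots x_{r_g}\in\mathbb F_2\langle x_0,x_1,\dots\rangle.$$

**Lemma 4.** If $f,h$ have heights at most $k,l$, then $f\star h$ has height at most $k+l$, and
$$\Lambda_{k+l}(f\star h)=[\Lambda_k(f),\Lambda_l(h)].$$

*Proof.* In a term of (5), the runs of $bw_1$ and $bw_2$ are the runs of $w$, with one of them cut in two. A run of length at least $k+l$ exceeds both heights, so in a nonzero term it must be the one that is cut. Its length must then be exactly $k+l$, with $k$ letters going to $f$ and $l$ to $h$. This proves the height bound.

For $w=a^{k+l}b\,a^{r_1}b\cdots a^{r_g}b$, the chosen occurrence of $b$ splits $(r_1,\dots,r_g)$ into nonempty initial and final segments. Either segment can go to $f$. The result is $\Lambda_k(f)\Lambda_l(h)+\Lambda_l(h)\Lambda_k(f)$. ∎

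### 3.5. Two cocycles

Let $\sigma$ be the linear form dual to the pentagon with all vertices marked. Every automorphism of the pentagon permutes its edges evenly, so $\sigma$ is well defined.

Let $\theta$ be dual to the theta graph with one trivalent vertex marked, and with $0,1,2$ marked bivalent vertices on its three strands. This graph has no nontrivial automorphism. Both classes are known; see for example [CCTW].

**Lemma 5.** The forms $\sigma,\theta$ are cocycles of types $(1,5)$ and $(2,4)$. They have heights at most $4$ and $2$, and
$$\Lambda_4(\sigma)=x_0,\qquad\Lambda_2(\theta)=x_0x_1+x_1x_0.$$

*Proof.* Suppose $\Gamma$ has an unmarked bivalent vertex. The contractions of its two edges cancel, and all other contractions retain that vertex. So $\sigma$ and $\theta$ vanish on $\partial_0\Gamma$. This covers every hexagon with five marks, and hence $\sigma$ is a cocycle.

For $\theta$, the remaining seven-edge graphs are theta graphs with four marked bivalent vertices and unmarked trivalent vertices. Each has an automorphism that permutes the edges oddly, and so is zero:

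- For the distributions $(0,0,4)$ and $(0,2,2)$, exchange the equal strands. This swaps one and three pairs of edges respectively.
- For $(0,1,3)$ and $(1,1,2)$, reverse all three strands. This swaps three pairs of edges.

The word $a^4bb$ has a unique tree with nonzero closure, and that closure is the pentagon. This gives the claims for $\sigma$.

For $\theta$, the relevant trees are tripods with $a$-leaves attached along the legs. We count those whose leg totals are a permutation of $(0,1,2)$.

For runs $(3,0,0)$ the totals are $(p,3-p,0)$ with $0\le p\le3$. Exactly two trees count, so the height is at most $2$.

For runs $(2,1,0)$ the totals that count are $(0,2,1)$, $(2,0,1)$, $(2,1,0)$ and $(1,2,0)$. The last occurs twice, because its middle leg receives one leaf from each side, in either order. The total is five, which is odd. By reflection the same holds for runs $(2,0,1)$. ∎

### 3.6. Proof of Theorem A

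The elements $x_0$ and $x_0x_1+x_1x_0$ freely generate an associative subalgebra. Indeed, for the lexicographic order with $x_1>x_0$ their leading words are $x_0$ and $x_1x_0$, and products of these words factor uniquely. Hence their $\ell(i,j)$ Lyndon brackets of bidegree $(i,j)$ are linearly independent over $\mathbb F_2$.

Form the same bracketings of $\sigma$ and $\theta$ using $\star$. They are cocycles of type $(i+2j,\ 4i+3j+1)$. By Lemmas 4 and 5 their symbols are independent. So the integer matrix pairing these cocycles with the cycles $z_w$ has rank $\ell(i,j)$ modulo $2$, and therefore over $\mathbb Q$. By (3), the first assertion follows.

For odd $g$, take $(i,j)=(1,(g-1)/2)$. For even $g\ge4$, take $(2,(g-2)/2)$. For $g=2$, take $(0,1)$. Lemma 1 extends the non-vanishing to all larger $n$.

Finally, $\theta$ is supported on a graph with six edges, so the two terms of $s$ contribute equally to $\theta\star\theta$. Thus $\frac12\theta\star\theta$ is an integer-valued cocycle of type $(4,7)$. It satisfies (5) with the single summand $\hat\theta(bw_1)\hat\theta(bw_2)$. By the proof of Lemma 4, its symbol is $\Lambda_2(\theta)^2\ne0$. Apply (3) and Lemma 1 again. ∎

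## 4. Vanishing

Fix $g\ge3$ and put $N=2g+2$. By (1) and Lemma 2, Theorem B follows from this statement:

> If there is a nonzero invariant linear form $\Psi$ on $\mathrm{St}_g\otimes H^{\otimes r}$, then $N\le r(r+1)$.

### 4.1. Chord diagrams

A diagram $D$ of directed chords determines a closed oriented surface with a system of based loops: attach one band to a disc for each chord, and cap the boundary. The first homology $H_D$ is the quotient of $\mathbb Q^D$ by the radical of the signed crossing form.

A diagram with $2g$ chords and nondegenerate form is *0-filling*. If $D$ has $2g+1$ chords and a one-dimensional radical, it has two faces. The radical is then spanned by a face boundary $\sum\varepsilon_cc$, with $\varepsilon_c\in\{0,\pm1\}$. If at least three $\varepsilon_c$ are nonzero, each face has at least three sides, and $D$ is a *1-filling* arc system [CFP, §2].

We describe chords by intervals, directed from left to right. Let $c_k=[k-0.6,\ k+0.6]$, so that $c_k\cdot c_{k+1}=1$. Let $Z_M$ be the diagram $\{c_1,\dots,c_M\}$ on the circle $\mathbb R/M\mathbb Z$. Let $X$ be the open chain $c_1,\dots,c_{2g}$.

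We use three results of Broaddus [B, Proposition 3.3, Theorem 4.2, Proposition 4.5]:

- $\mathrm{St}_g$ is spanned by oriented 0-filling arc systems, modulo the simplicial boundaries of 1-filling systems. Non-filling terms are omitted from these boundaries.
- As a module, $\mathrm{St}_g$ is generated by a system with diagram $X$.
- A 0-filling system whose crossing graph is disconnected is zero in $\mathrm{St}_g$.

Order the chords of a 0-filling diagram $D$ so that the crossing matrix has Pfaffian $+1$. Then $\Psi$ defines a linear form $\Psi_D$ on $H_D^{\otimes r}$, natural under isomorphisms of directed diagrams. We have $\Psi_X\ne0$, and $\Psi_D=0$ for disconnected $D$.

The signed principal Pfaffians of an odd skew matrix of corank one form a vector spanning its kernel. So the boundary relation of a 1-filling diagram reads
$$\sum_{c:\ \varepsilon_c\neq0}\varepsilon_c\Psi_{D-c}=0\quad\text{on }H_D^{\otimes r}.\tag{6}$$

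### 4.2. Four relations

Identify $H_X$ with the quotient of $\mathbb Q^N=\langle c_1,\dots,c_N\rangle$ by the vectors $\sum_{k\text{ odd}}c_k$ and $\sum_{k\text{ even}}c_k$. Let $\Phi\ne0$ be the pullback of $\Psi_X$ to $(\mathbb Q^N)^{\otimes r}$. Let $\tau c_k=c_{k+1}$, with indices modulo $N$.

We define three kinds of linear map by inserting basis vectors and renumbering in order. They act diagonally on tensors.

- $\delta_i:\mathbb Q^{N-1}\to\mathbb Q^N$ replaces $c_i$ by the sum of two consecutive vectors.
- $\alpha_i:\mathbb Q^{N-2}\to\mathbb Q^N$ sends $c_i$ to $c_i+c_{i+2}$, fixes $c_k$ for $k<i$, and sends $c_k$ to $c_{k+2}$ for $k>i$.
- $\delta_{ji}:\mathbb Q^{N-2}\to\mathbb Q^N$, for $j<i$, replaces each of $c_j,c_i$ by a sum of two consecutive vectors. For $j=i$, it replaces $c_i$ by the sum of three.

**Lemma 6.** The form $\Phi$ satisfies
$$\Phi\tau=-\Phi,\tag{R0}$$
$$\sum_i(-1)^i\Phi\delta_i=0,\tag{R1}$$
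$$\sum_i\Phi\alpha_i=0,\tag{R2}$$
$$\sum_{j\le i}(-1)^{i+j}\Phi\delta_{ji}=0.\tag{R3}$$

The first two relations come from the diagrams used in [CFP].

*Proof.* **(R0).** The open chain $c_1,\dots,c_{2g+1}$ has radical spanned by $c_1+c_3+\dots+c_{2g+1}$. Removing an interior chord disconnects it. The two remaining terms of (6) give (R0).

We use (R0) in the following form. If a chain is identified with $c_{p+1},\dots,c_{p+2g}$, indices modulo $N$, then its linear form is $(-1)^p\Phi$.

**(R1).** The radical of $Z_{2g+1}$ is spanned by $\sum c_k$, which $\delta_i$ sends to zero in $H_X$. The map $\delta_i$ identifies $Z_{2g+1}-c_i$ with the chain having $p=i+1$. Apply (6).

For the remaining relations, let $P_i=Z_{2g}-c_i$. This is the chain $c_{i+1},\dots,c_{i-1}$, with indices modulo $2g$. Fix $\xi\in(\mathbb Q^{2g})^{\otimes r}$.

**(R2).** The chord $\mu_j=[j+0.55,\ j+0.65]$ crosses only $c_j$. The radical of $Z_{2g}+\mu_j$ is spanned by the sum of the $g$ chords $c_i$ with $i\not\equiv j\pmod2$. Thus (6) gives
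$$\sum_{i\not\equiv j}\Psi_{P_i+\mu_j}(\xi_i)=0,$$
where $\xi_i$ is obtained from $\xi$ by using this radical vector to eliminate $c_i$.

If $c_j$ is not the last chord $c_{i-1}$ of $P_i$, the radical of $P_i+\mu_j+\mu_{i-1}$ is spanned by
$$\mu_j-\mu_{i-1}-(c_{j+1}+c_{j+3}+\dots+c_{i-2}).$$
Removing any of the displayed $c$'s disconnects the diagram. So (6) lets us replace $\mu_j$ by $\mu_{i-1}$ in the $i$th term.

Now $P_i+\mu_{i-1}$ is a chain, and $\alpha_i$ places it at $p=i+2$. The map $\alpha_i$ also sends the radical vector of $Z_{2g}+\mu_j$ to zero in $H_X$. So the $i$th term is $(-1)^i\Phi(\alpha_i\xi)$. It follows that the sum of $\Phi\alpha_i$ over either parity class of $i$ vanishes.

**(R3).** The chord $\rho_j=[j+0.3,\ j+0.7]$ crosses exactly $c_j$ and $c_{j+1}$. The radical of $Z_{2g}+\rho_0$ is spanned by $\sum c_k$. Hence
$$\sum_{i=1}^{2g}\Psi_{P_i+\rho_0}(\xi_i)=0,\tag{7}$$
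where $c_i$ is now eliminated using $\sum c_k$. Each $\delta_{ji}$ sends this vector to zero in $H_X$.

For $1\le j<i$, add both $\rho_{j-1}$ and $\rho_j$ to $P_i$, lengthened to $[j-0.7,\ j+0.1]$ and $[j-0.1,\ j+0.7]$ so that they cross. The radical is spanned by $c_j-\rho_{j-1}-\rho_j$. Removing $c_j$ leaves a chain in which $c_j$ has been replaced by two consecutive chords. It sits at $p=i+2$. By (6),
$$\Psi_{P_i+\rho_{j-1}}(\xi_i)+\Psi_{P_i+\rho_j}(\xi_i)=(-1)^i\Phi(\delta_{ji}\xi).$$
The diagram $P_i+\rho_{i-1}$ is itself a chain, and its value on $\xi_i$ is $(-1)^i\Phi(\delta_{ii}\xi)$. Telescoping gives
$$\Psi_{P_i+\rho_0}(\xi_i)=\sum_{j=1}^i(-1)^{i+j-1}\Phi(\delta_{ji}\xi).$$
Substitute this into (7). ∎

### 4.3. Leading terms

By (R0), $r\ge1$. Among the basis tensors $c_{q_1}\otimes\dots\otimes c_{q_r}$ on which $\Phi$ is nonzero, choose one with the largest number $m\le r$ of distinct indices. By (R0) we may assume the index $1$ occurs. Let $\pi(s)\in\{1,\dots,m\}$ be the rank of $q_s$ among the indices that occur.

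For $d\in\mathbb Z_{>0}^m$, put $p_k=1+d_1+\dots+d_{k-1}$ for $1\le k\le m+1$, and
$$\xi_d=c_{p_{\pi(1)}}\otimes\dots\otimes c_{p_{\pi(r)}}\in(\mathbb Q^{|d|})^{\otimes r}.$$
So $d$ lists the cyclic gaps between occupied indices. Define a nonzero linear form $\phi$ on $t_1\cdots t_m\mathbb Q[t_1,\dots,t_m]$ by $\phi(t^d)=\Phi(\xi_d)$ if $|d|=N$, and $\phi(t^d)=0$ otherwise. Put
$$E(d)=\{k:d_k\text{ is even}\},\qquad
\lambda_d=\sum_{k=1}^m\ \sum_{i=p_k}^{p_{k+1}}(-1)^it_k=\sum_{k\in E(d)}(-1)^{p_k}t_k .$$

**Lemma 7.** For every $d\in\mathbb Z_{>0}^m$,
$$\phi(\lambda_dt^d)=0,\qquad\phi\Big(\sum_k(d_k+1)t_k^2\,t^d\Big)=0,\qquad\phi(\lambda_d^2t^d)=0.$$

*Proof.* Put $M=|d|$. Only $M=N-1$ matters for the first identity, and only $M=N-2$ for the others. Apply (R1)–(R3) to $\xi_d$. By maximality, $\Phi$ kills all terms with more than $m$ distinct indices.

In the remaining terms, an insertion at an unoccupied index in gap $k$ multiplies by $t_k$. An insertion at the occupied index $p_k$ lengthens either gap $k-1$ or gap $k$. Here gap $0$ lies before the index $1$, and (R0) says that $t_0=-t_m$.

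Put $I_0=\{1\}$, $I_k=\{p_k,\dots,p_{k+1}\}$ for $0<k<m$, and $I_m=\{p_m,\dots,M\}$. Consider the family
$$y_{k,i}=(-1)^it_k\qquad(0\le k\le m,\ i\in I_k).$$
Relations (R1), (R2) and (R3) say respectively that $\phi$ kills $t^d$ times
$$\sum y,\qquad\sum y^2,\qquad h_2(y)=\tfrac12\Big(\big(\sum y\big)^2+\sum y^2\Big).$$
For example, at $i=p_k$ the map $\alpha_i$ contributes $t_{k-1}^2+t_k^2$, and $\delta_{ii}$ contributes $t_{k-1}^2+t_{k-1}t_k+t_k^2$. Direct summation gives
$$\sum y=\lambda_d+(1+(-1)^M)t_m,\qquad\sum y^2=\sum_k(d_k+1)t_k^2.$$
This proves the first two identities. It also gives $\phi((\lambda_d+2t_m)^2t^d)=0$ for $M=N-2$.

Let $d'$ be $d$ with its last entry increased by one. Then $\lambda_{d'}=\lambda_d+t_m$, so
$$(\lambda_d+2t_m)^2t^d=\lambda_d^2t^d+4\lambda_{d'}t^{d'}.$$
The third identity now follows from the first. ∎

### 4.4. Commuting the constraints

Let $e$ be the least value of $|E(d)|$ with $\phi(t^d)\ne0$. Let $\psi$ agree with $\phi$ on monomials with $|E(d)|=e$ and vanish on all others. Define operators
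$$Lt^d=\sum_k(d_k+1)t_k^2t^d,\qquad
R_st^d=\sum_{k\in E(d)}t_k^{2s}t^d,\qquad
D_st^d=\sum_{k\in E(d)}(-1)^{p_k}t_k^{2s+1}t^d.$$

The operator $L$ preserves $E(d)$, and $D_0$ lowers $|E(d)|$ by one. Also, $\lambda_d^2t^d$ equals $R_1t^d$ plus terms in which $|E(d)|$ has dropped by two. Lemma 7 and the minimality of $e$ therefore give
$$\psi L=\psi D_0=\psi R_1=0.$$

On monomials with a fixed parity pattern, $R_s$ and $D_s$ are multiplications by fixed polynomials. Since $L=\sum_k(t_k^3\,\partial/\partial t_k+t_k^2)$ preserves parity patterns,
$$[L,R_s]=2sR_{s+1},\qquad[L,D_s]=(2s+1)D_{s+1}.$$
A linear form that kills the images of two operators kills the image of their commutator. Hence
$$\psi R_s=0\quad(s\ge1),\qquad\psi D_s=0\quad(s\ge0).\tag{8}$$

Put $u_k=t_k^2$. For $E\subset\{1,\dots,m\}$ put $\gamma_E=t_1\cdots t_m\prod_{k\in E}t_k$. The monomials with $E(d)=E$ span $\mathbb Q[u]\gamma_E$. Choose $E$ with $|E|=e$ such that $\chi(q):=\psi(q\gamma_E)$ is a nonzero form on $\mathbb Q[u]$.

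By the first half of (8), $\chi$ kills the ideal $J$ generated by the positive-degree power sums in the variables $u_k$, $k\in E$.

Write $F(z)=\prod_{k\in E}(z-u_k)=\sum_sF_sz^s$. For $j\notin E$ and $q\in\mathbb Q[u]$,
$$\sum_sD_s\big(F_s\,q\,\gamma_{E\cup\{j\}}\big)=\pm u_jF(u_j)\,q\,\gamma_E,$$
because $F(u_k)=0$ for $k\in E$. Modulo $J$ we have $F(u_j)=u_j^e$. By the second half of (8), $\chi$ factors through
$$\mathbb Q[u]\big/\big(J,\ u_j^{e+1}\ (j\notin E)\big).$$

The coinvariant algebra of $S_e$ has top degree $\binom e2$. So this quotient has top degree $\binom e2+e(m-e)$ in the variables $u$. The form $\psi$ is supported in degree $N$, and $\deg\gamma_E=m+e$. Therefore
$$N\le m+e+e(e-1)+2e(m-e)=m+m^2-(m-e)^2\le r(r+1).$$
This proves Theorem B. ∎

## 5. The Johnson cokernel has every loop order

Naef–Willwacher [NW] describe the stable image of the Johnson homomorphism as the joint kernel of a sequence of higher Enomoto–Satoh traces. There is one trace for each loop order, defined on the kernel of the preceding ones. They exhibit nonzero values in loop orders one and two.

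**Corollary D.** For every $g\ge2$, the trace with values in loop order $g$ is nonzero for surfaces of sufficiently large genus. Hence no finite number of these traces cuts out the stable Johnson image.

*Proof.* We use the following facts from [NW, §§2–3], which build on [FNW]. Fix a weight $W\ge2$ and a surface genus $h\ge3W$. The loop filtration on their complex $\mathsf{GC}_{(h),1}$ gives a finite spectral sequence of $\mathrm{Sp}_{2h}$-modules.

- It converges to a space concentrated in degree zero.
- In loop order $g\ge1$, the graphs carry $n=W+2-2g$ decorations from $H_1(\Sigma_h)$, and the first page vanishes in degrees $\le0$.
- For $g\ge2$, its degree-one term is $\big((\mathcal T^{\rm top}_{g,n})^*\otimes\mathrm{sgn}\big)\otimes_{S_n}H_1(\Sigma_h)^{\otimes n}$.
- The traces are the differentials leaving loop order zero.

By Theorem A, choose $n$ with $(\mathcal T^{\rm top}_{g,n})^{S_n}\ne0$, and put $W=2g-2+n$. The degree-one term in loop order $g$ contains $\Lambda^nH_1(\Sigma_h)$, and hence the irreducible module $[1^n]_{\rm Sp}$.

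Higher loop orders have fewer than $n$ decorations, so they do not contain this module. It therefore supports no nonzero differential. It cannot survive, so it is hit from degree zero. Degree zero occurs only in loop order zero, so the module lies in the image of the trace. ∎
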